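\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\bM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Absolute continuity and spectral rigidity for linear surface waves among periodic structures in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the linear water-wave problem has purely absolutely continuous spectrum for every periodic arrangement of fixed structures of finite draught in a deep channel, and for every doubly periodic one in a deep sea. Thus no spectral band collapses to an eigenvalue. The structures may be submerged or surface-piercing, and they need not be symmetric, small or smooth. Eigenvalues are also excluded for an arbitrary periodic shore of a sea of finite depth. For structures above a periodic bottom, absolute continuity holds for all but countably many depths. Finally, the Bloch spectrum of a doubly periodic system of flat plates on deep water determines the plates up to a translation and a point reflection.
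\end{abstract}

\section{Introduction}
\subsection{Overview of the results}

The spectrum of a periodic medium is a union of bands. Frequencies in the bands are expected to propagate, and frequencies in the gaps between them are forbidden. For water waves this picture has been studied for arrays of cylinders and floating bodies \cite{McI,Lin,CaMc}, for periodic bottoms \cite{CNR,CGLS,LMS}, for periodic channels \cite{Na,BRT,NT} and for edge waves \cite{NV}.

The picture fails if a band consists of one point. Such a point is an eigenvalue of infinite multiplicity, and the corresponding waves stay localized although the medium has no defect. Bakharev, Ruotsalainen and Taskinen \cite{BRT} addressed this possibility for a chain of containers joined by small apertures. They showed that a given band has positive length if the apertures are small enough, the corresponding sloshing eigenvalue is simple, and its eigenfunction is non-zero at both apertures. Lacave, M\'enard and Sulem \cite{LMS} proved absolute continuity of the lower part of the spectrum for two-dimensional bottoms of small amplitude.

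Excluding degenerate bands without a small parameter is a long-standing problem for periodic waveguides; see \cite{Ku}. The method of Thomas \cite{Th} needs an estimate at large imaginary quasimomentum, which is not available in a general three-dimensional domain. Positive results concern planar waveguides \cite{SW,SS}, waveguides with a mirror symmetry reversing the axis \cite{Fr}, certain partially periodic operators \cite{FK,FS,HR}, and generic coefficients \cite{Gen}. We know of no earlier result for three-dimensional water waves in a general periodic geometry.

Our main result, Theorem \ref{th:main}, settles the question in deep water. The spectrum is purely absolutely continuous for every periodic structure of finite draught in a channel with vertical side walls, and for every doubly periodic one in the sea. We only require the water to be connected and the usual embeddings to be compact. The same theorem excludes eigenvalues for any periodic shore of a sea of finite depth. Theorem \ref{th:depth} treats channels and seas of finite depth in which a layer of open water separates the structures from an arbitrary periodic bottom. There the spectrum is purely absolutely continuous for all but countably many thicknesses of the layer.

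The method also solves an inverse problem. By Theorem \ref{th:rigid}, the band functions of a doubly periodic system of rigid plates lying on deep water determine the plates up to the obvious symmetries. The plates may form any measurable set. For periodic Schr\"odinger operators, the classical results of this kind \cite{ERT} need analyticity and genericity assumptions.

The idea is as follows. At large depth a Bloch wave with quasimomentum $k$ has the form
\begin{equation}\label{eq:deep}
\sum_n u_n\,e^{i(k+n)\cdot y+|k+n|z},
\end{equation}
where $n$ runs over the dual lattice. Each exponent $|k+n|$ is a square root with its own complex branch points. Taking $k$ around one of them reverses the sign of that exponent and leaves the others unchanged. A degenerate band survives this continuation, so it produces a second solution with the same real $k$ and the same frequency. Green's formula for the two solutions leads to $u_n=0$. As $n$ is arbitrary, the wave vanishes. In a channel, the modes which are constant across the channel have no branch points. We treat them by letting $k$ tend to infinity along the real axis, where the problem reduces to a first order ordinary differential equation.

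Non-analyticity of a square root symbol also underlies the anti-locality theorem of Segal and Goodman \cite{SG}. The idea that a coefficient which vanishes in a radiating range must vanish identically is familiar from open waveguides, see \cite{We}; we use it for one family of modes in the shore problem. It does not apply to \eqref{eq:deep}, where no mode radiates. The inverse result relies on a theorem of Loewy \cite{Lo} on principal minors.

The paper is arranged as follows. Section \ref{sec:set} gives the geometric assumptions and the operator formulation. The analytic continuation is carried out in Section \ref{sec:cont}. The theorems are stated and proved in Section \ref{sec:main}, and the cases which remain open are listed in Remark \ref{rem:open}.

\subsection{Setting of the problem, operator formulation}\label{sec:set}

We write $x=(y,z)=(y_1,y_2,z)$, with the water surface in the plane $z=0$. The scalar product and norm of $L^2(\Xi)$ are denoted by $(\cdot,\cdot)_\Xi$ and $\|\cdot\|_\Xi$. Let $\bL\subset\R^2$ be either $\Z\times\{0\}$ or a lattice of rank two, acting by horizontal translations. Its dual lattice $\bL^*$ is $2\pi\Z\times\{0\}$ in the first case and $\{n:\ n\cdot\bL\subset2\pi\Z\}$ in the second.

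\begin{definition}\label{def:dom}
A \emph{periodic water domain} is a connected, $\bL$-invariant open set $\Pi\subset\{z<0\}$. Its \emph{free surface} $\Gamma\subset\{z=0\}$ is a given $\bL$-invariant measurable set of positive area, each point of which is the centre of a lower half-ball contained in $\Pi$. The rest of $\partial\Pi$ is rigid. We put $\varpi=\Pi/\bL$ and $\gamma=\Gamma/\bL$, and consider four types of domains. Below, $D,b,h$ are positive constants.
\begin{itemize}
\item[(B)] \emph{Bounded cell:} $\varpi$ is bounded.
\item[(O)] \emph{Deep sea:} $\bL$ has rank two and $\Pi\supset\{z<-D\}$.
\item[(C)] \emph{Deep channel:} $\bL$ has rank one and
\[
\{0<y_2<b,\ z<-D\}\subset\Pi\subset\{0<y_2<b\}.
\]
\item[(S)] \emph{Shore:} $\bL$ has rank one, $\varpi\cap\{y_2\le D\}$ is bounded, and $\Pi\cap\{y_2>D\}$ is the layer $\{y_2>D,\ -h<z<0\}$, whose top belongs to $\Gamma$.
\end{itemize}
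\end{definition}

\begin{definition}\label{def:core}
Let $s=-z-D-1$ in the cases (O) and (C), and $s=y_2-D-1$ in the case (S). Then $\varpi\cap\{s>-1\}$ is a straight half-cylinder. We call $\varpi\cap\{s>0\}$ the \emph{outlet} and $G=\varpi\cap\{s<0\}$ the \emph{core}, and we put $\gamma_G=\gamma\cap\{s<0\}$. In the case (B), $G=\varpi$ and $\gamma_G=\gamma$. Our only regularity assumption, in force throughout, is that
\begin{equation}\label{eq:comp}
H^1(G)\to L^2(G)\quad\text{and}\quad H^1(G)\to L^2(\gamma_G)\quad\text{are compact.}
\end{equation}
\end{definition}

Condition \eqref{eq:comp} holds if $G$ consists of finitely many Lipschitz domains joined through apertures. So thin walls and plates are allowed. An example of type (C) is a chain of containers as in \cite{BRT}, placed in a deep channel and communicating with it through holes of any size.

The linear water-wave problem for the velocity potential $u$ is
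\begin{equation}\label{eq:prob}
\Delta u=0\ \text{ in }\Pi,\qquad \partial_z u=\lambda u\ \text{ on }\Gamma,\qquad \partial_\nu u=0\ \text{ on }\partial\Pi\setminus\Gamma ,
\end{equation}
where $\nu$ is the normal and $\lambda$ is the squared frequency divided by the acceleration of gravity. Let $\cH$ be the completion of $H^1(\Pi)$ in the energy norm $(\|\nabla u\|_\Pi^2+\|u\|_\Gamma^2)^{1/2}$. The trace map $J:\cH\to L^2(\Gamma)$ has dense range, and
\[
(1+\cG)^{-1}=JJ^*
\]
defines a self-adjoint operator $\cG\ge0$ in $L^2(\Gamma)$, the Dirichlet-to-Neumann operator. By the spectrum of \eqref{eq:prob} we mean that of $\cG$.

The Gelfand transform turns $\cG$ into a direct integral of operators $\cG(k)$, where $k$ runs over the real span of $\bL^*$ modulo $\bL^*$. We discard the null set $k\in\bL^*$. The operator $\cG(k)$ is defined in the same way as $\cG$, using the space $\cH_k=e^{ik\cdot y}H^1(\varpi)$ of quasi-periodic functions. On $\cH_k$ the energy norm is equivalent to the $H^1$-norm. For $s>-1$ this follows from a Fourier expansion in the cases (O), (C) and from integration in $z$ in the case (S). In the core it follows from \eqref{eq:comp} and connectedness. The eigenvalue problem for $\cG(k)$ is the \emph{model problem} of finding $u\in\cH_k\setminus\{0\}$ with
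\begin{equation}\label{eq:model}
(\nabla u,\nabla\varphi)_\varpi=\lambda(u,\varphi)_\gamma\quad\text{for all }\varphi\in\cH_k .
\end{equation}
Its eigenvalues are positive. A number is an eigenvalue of $\cG$ if and only if it is an eigenvalue of $\cG(k)$ for a set of $k$ of positive measure \cite[Theorem XIII.85]{RS}.

In the cases (B), (O), (C) the operator $\cG(k)$ has compact resolvent. Its eigenvalues $\Lambda_1(k)\le\Lambda_2(k)\le\dots$ are the \emph{band functions}, and the closures of their ranges are the \emph{bands}. The next lemma is standard.

\begin{lemma}\label{lem:ac}
In the cases {\rm(B), (O), (C)}, a number $\lambda$ is an eigenvalue of $\cG$ if and only if it is an eigenvalue of $\cG(k)$ for all $k\notin\bL^*$. If $\cG$ has no eigenvalues, its spectrum is purely absolutely continuous.
\end{lemma}

\begin{proof}
After the substitution $u=e^{ik\cdot y}U$, the energy is a coercive form on the fixed space $H^1(\varpi)$ and is polynomial in $k$. Hence $(1+\cG(k))^{-1}$ becomes a real-analytic family of compact self-adjoint operators. Locally its eigenvalues near a given positive number are the roots of a polynomial with real-analytic coefficients. The set of $k$ for which $\lambda$ is an eigenvalue is thus locally the zero set of an analytic function. The punctured torus of quasimomenta is connected, so this set is null or everything.

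It also follows that each $\Lambda_j$ is real-analytic outside a closed null set. If $\cG$ has no eigenvalues, $\Lambda_j$ is nowhere locally constant, so $\nabla\Lambda_j\ne0$ almost everywhere. Then $\Lambda_j^{-1}(X)$ is null for every null set $X\subset\R$, and the spectral projection of $\cG$ on $X$ vanishes.
\end{proof}

\section{The analytic continuation procedure}\label{sec:cont}
\subsection{Reduction to the core}\label{sec:red}

In this section $\Pi$ has type (O), (C) or (S), and $\lambda>0$ is fixed. We write $k=(\eta,\kappa)$ and vary only $\eta$. In the cases (C) and (S) we have $\kappa=0$. In the case (O) we fix a real $\kappa$ such that
\begin{equation}\label{eq:kappa}
2\kappa\ne n_2\quad\text{for all }n=(n_1,n_2)\in\bL^* ,
\end{equation}
which excludes countably many values.

Separating variables in the outlet, we write a solution as
\[
u=e^{ik\cdot y}\sum_a U_a(s)\phi_a,\qquad U_a''=p_a(\eta)U_a .
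\]
Here $(\phi_a)$ is an orthonormal basis on the cross-section which does not depend on $\eta$. Up to normalizing factors,
\[
\begin{array}{llll}
\text{(O)}& a=n\in\bL^*, & \phi_a=e^{in\cdot y}, & p_a=(\eta+n_1)^2+(\kappa+n_2)^2,\\[2pt]
\text{(C)}& a=(n,m), & \phi_a=e^{iny_1}\cos\frac{\pi m y_2}{b}, & p_a=(\eta+n)^2+(\pi m/b)^2,\\[2pt]
\text{(S)}& a=(n,m), & \phi_a=e^{iny_1}\psi_m(z), & p_a=(\eta+n)^2+\mu_m .
\end{array}
\]
In the last two lines $n\in2\pi\Z$ and $m=0,1,2,\dots$. The $\psi_m$ are the eigenfunctions of $-\psi''=\mu\psi$, $\psi'(-h)=0$, $\psi'(0)=\lambda\psi(0)$, with eigenvalues $\mu_0<0<\mu_1<\mu_2<\dots$.

We call an index $a$ \emph{branching} if $p_a$ has a non-real simple zero which is not a zero of any other $p_c$. By \eqref{eq:kappa}, all indices are branching in the case (O). In the cases (C) and (S) the indices with $m\ge1$ are branching.

The zeros of all the $p_a$ form a closed discrete set $Z\subset\C$. Fix an open interval $I\subset\R\setminus Z$. For $\eta\in I$ let $t_a=\sqrt{p_a}$ if $p_a>0$, and $t_a=-i\sqrt{|p_a|}$ if $p_a<0$. Let $\cR$ be the universal covering of $\C\setminus Z$, and identify $I$ with one of its lifts. All $t_a$ extend to holomorphic functions on $\cR$. For a point $P\in\cR$ lying over $\eta\in\C$ and for $U,V\in H^1(G)$ we define
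\begin{equation}\label{eq:q}
q_P(U,V)=\int_G(\nabla+ik)U\cdot(\nabla-ik)\overline V\,dx-\lambda(U,V)_{\gamma_G}+\sum_a t_a(P)\,U_a\overline{V_a}.
\end{equation}
Here $k$ is regarded as a horizontal vector in $\C^3$, and $U_a$, $V_a$ are the coefficients of the traces on $s=0$. We put
\[
\cN(P)=\{U\in H^1(G):\ q_P(U,V)=0\text{ for all }V\in H^1(G)\}.
\]

If $\eta\in I$ and $u$ solves \eqref{eq:model}, then $U_a(s)=U_a(0)e^{-t_as}$ for $p_a>0$ and $U_a(s)=0$ for $p_a<0$. So the restriction of $e^{-ik\cdot y}u$ to $G$ is a non-zero element of $\cN(\eta)$. Conversely, let $U\in\cN(P)$ for some $P$. Extending $U$ to the outlet by
\begin{equation}\label{eq:ext}
U=\sum_aU_a\,e^{-t_a(P)s}\phi_a
\end{equation}
gives a weak solution $e^{ik\cdot y}U$ of \eqref{eq:prob}. By \eqref{eq:tbound} below, all but finitely many terms of \eqref{eq:ext} decay. The remaining ones may grow.

\begin{lemma}\label{lem:gen}
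There are integers $r$ and $r_a$ and a countable set $\cE\subset\C$ such that
\[
\dim\cN(P)=r,\qquad \dim\{U\in\cN(P):\ U_a=0\}=r_a
\]
for all indices $a$ and all $P\in\cR$ not lying over $\cE$. If $\lambda$ is an eigenvalue of $\cG(k)$ for uncountably many $\eta\in I$, then $r\ge1$.
\end{lemma}

\begin{proof}
The $\phi_a$ are eigenfunctions, with eigenvalues $p_a(0)$, of a self-adjoint operator on the cross-section whose form domain is $H^1$. The one-dimensional trace inequality on $-1<s<0$ therefore gives
\[
\sum_a(1+|p_a(0)|)^{1/2}|U_a|^2\le C\|U\|_{H^1(G)}^2 .
\]
The points of a compact set $K\subset\cR$ can be reached from $I$ by paths which project into a fixed disc. For all but finitely many $a$ we have $\operatorname{Re}p_a>0$ on that disc, so that $t_a$ is the principal square root on $K$. Hence
\begin{equation}\label{eq:tbound}
\sup_a\,\sup_{P\in K}\big|t_a(P)-|p_a(0)|^{1/2}\big|<\infty .
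\end{equation}
Thus $q_P$ defines a holomorphic family of bounded operators $Q(P)$ in $H^1(G)$. By \eqref{eq:comp} and \eqref{eq:tbound}, each $Q(P)$ is the sum of a coercive and a compact operator. So $Q(P)$ and the maps $U\mapsto(Q(P)U,U_a)$ are holomorphic Fredholm families.

The kernel of such a family is locally isomorphic to the kernel of a holomorphic finite matrix. As $\cR$ is connected, its dimension is constant outside a discrete subset of $\cR$. Let $\cE$ be the union of the projections of these countably many discrete sets. For the last assertion, choose $\eta\in I\setminus\cE$ for which $\lambda$ is an eigenvalue.
\end{proof}

\subsection{Vanishing of the branching modes}

The following lemma is the key step.

\begin{lemma}\label{lem:flip}
We have $r_a=r$ for every branching index $a$. In the case {\rm(S)} this holds for all indices.
\end{lemma}

\begin{proof}
Suppose first that $P$ lies over a real point and that $\operatorname{Im}t_c(P)\le0$ for all $c$. The first two terms of \eqref{eq:q} are then Hermitian. Taking the imaginary part of $q_P(U,U)=0$, we find that
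\begin{equation}\label{eq:rad}
U_c=0\quad\text{if }U\in\cN(P)\text{ and }t_c(P)\notin\R .
\end{equation}

Let $a$ be branching and take $P\in I\setminus\cE$. Follow a path in $\C\setminus Z$ from $P$ to a point near a zero belonging to $p_a$ only, circle that zero once, and return along the same path. The lift of this loop ends at a point $P'\in\cR$ with
\begin{equation}\label{eq:flip}
t_a(P')=-t_a(P)<0,\qquad t_c(P')=t_c(P)\quad\text{for }c\ne a .
\end{equation}
Property \eqref{eq:rad} holds at both points. Hence, for $U\in\cN(P)$ and $V\in\cN(P')$,
\[
0=q_P(U,V)-\overline{q_{P'}(V,U)}=2t_a(P)\,U_a\overline{V_a}.
\]
So the coefficient with index $a$ vanishes identically on at least one of the spaces $\cN(P)$ and $\cN(P')$. Neither point lies over $\cE$, and therefore $r_a=r$.

It remains to consider $a=(n,0)$ in the case (S). Move along the real axis from $I$ to an interval on which $p_a<0$, passing the real points of $Z$ along small half-circles. At each of these points at most one $t_c$ changes from real to imaginary. We choose the upper or lower half-circle so that its imaginary part becomes negative. Every other $t_c$ which is imaginary after the passage was imaginary before it and keeps its sign. We arrive at points $P$ with $t_a(P)\notin\R$ to which \eqref{eq:rad} applies. Choosing one which does not lie over $\cE$ gives $r_a=r$.
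\end{proof}

\section{Non-degeneracy and rigidity of spectral bands}\label{sec:main}
\subsection{Absence of degenerate bands}

\begin{theorem}\label{th:main}
Let $\Pi$ be a periodic water domain satisfying \eqref{eq:comp}.
\begin{itemize}
\item[\rm(i)] If $\Pi$ is a deep sea {\rm(O)} or a deep channel {\rm(C)}, the spectrum of the problem \eqref{eq:prob} is purely absolutely continuous. In particular, every band has positive length.
\item[\rm(ii)] If $\Pi$ is a shore {\rm(S)}, the problem \eqref{eq:prob} has no eigenvalues.
\end{itemize}
\end{theorem}

Structures independent of $y_2$ are allowed in (C). So the theorem includes the two-dimensional deep-water problem with any number of submerged or surface-piercing cylinders per period.

\begin{proof}[Proof in the cases {\rm(O)} and {\rm(S)}]
Fix $\lambda>0$, $\kappa$ and $I$ as in Section \ref{sec:red}. In all three cases it suffices to prove that $r=0$. Indeed, Lemma \ref{lem:gen} then shows that $\lambda$ is an eigenvalue of $\cG(\eta,\kappa)$ for only countably many $\eta$. Hence it is not an eigenvalue of $\cG$; in the case (O) we use Fubini's theorem here. Assertion (i) then follows from Lemma \ref{lem:ac}.

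Let $P\in I\setminus\cE$ and $U\in\cN(P)$. In the cases (O) and (S), Lemma \ref{lem:flip} gives $U_a=0$ for all $a$. The harmonic function obtained from \eqref{eq:ext} thus vanishes in the outlet. Since $\Pi$ is connected, $U=0$.
\end{proof}

\begin{proof}[Proof in the case {\rm(C)}]
By periodicity in $\eta$ we may take $I=(0,2\pi)$. Suppose that $r\ge1$. Choose $\eta\in I$ such that
\begin{equation}\label{eq:eta}
(\eta+2\pi\Z)\cap\cE=\emptyset,\qquad \eta+\lambda|\gamma|/b\notin2\pi\Z ,
\end{equation}
where $|\gamma|$ is the area of $\gamma$. Below, $\zeta=y_1+iz$, and $\xi$ runs over $\eta+2\pi\Z$. We put
\[
Y=(\R/\Z)\times(0,b)\times\R,\qquad \Xi=Y\setminus\varpi .
\]
The set $\Xi$ consists of the structures and the air.

\emph{Step 1: a sequence of growing solutions.} On all of $\cR$, the root $t_{(n,0)}$ is the polynomial $\eta'+n$ for $n\ge0$ and $-(\eta'+n)$ for $n<0$, where $\eta'$ is the projection to $\C$. For $N=1,2,\dots$ take a point $P$ over $\eta+2\pi N$ and a non-zero element of $\cN(P)$. By Lemma \ref{lem:flip} its coefficients with $m\ge1$ vanish. Formula \eqref{eq:ext} gives a non-zero weak solution $u_N$ of \eqref{eq:prob}, with quasimomentum $\eta$, which in the outlet has the form
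\[
u_N=\sum_{\xi<2\pi N}c_\xi e^{i\xi\zeta}+\sum_{\xi>2\pi N}c_\xi e^{i\xi\bar\zeta}.
\]
Its growing part is the finite sum
\[
v_N=\sum_{0<\xi<2\pi N}c_\xi e^{i\xi\zeta}.
\]
This is an entire function of $\zeta$, and it decays as $z\to+\infty$. The remainder $w_N=u_N-v_N$ belongs to $\cH_k$, where $k=(\eta,0)$.

\emph{Step 2: an energy identity.} In \eqref{eq:q}, take the functions $U$ and $V$ corresponding to $w_N+v_N$ and $w_N-v_N$. On $s=0$, the function $w_N$ contains only modes with $t_a>0$, and $v_N$ only modes with $t_a<0$. The sum in \eqref{eq:q} therefore equals
\[
\sum_a|t_a||U_a|^2=\|\nabla w_N\|^2_{Y\cap\{s>0\}}+\|\nabla v_N\|^2_{Y\cap\{s<0\}} .
\]
The real part of the integral over $G$ is $\|\nabla w_N\|_G^2-\|\nabla v_N\|_G^2$. So $\operatorname{Re}q_P(U,V)=0$ reads
\begin{equation}\label{eq:energy}
\|\nabla w_N\|_\varpi^2+\|\nabla v_N\|_\Xi^2+\lambda\|v_N\|_\gamma^2=\lambda\|w_N\|_\gamma^2 .
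\end{equation}
In particular $w_N\ne0$ on $\gamma$, and we normalize $\|w_N\|_\gamma=1$.

\emph{Step 3: passage to the limit.} By \eqref{eq:energy}, along a subsequence we have the weak convergences
\[
w_N\rightharpoonup w\ \text{ in }\cH_k,\qquad \partial_{y_1}v_N\rightharpoonup g\ \text{ in }L^2(\Xi).
\]
Also $v_N\rightharpoonup v$ in $H^1$ over one period of the region $z>0$, because all frequencies of $v_N$ are at least $\eta$. There $v$ is a series in $e^{i\xi\zeta}$ with $\xi>0$, and $g=\partial_{y_1}v$. Compactness of the trace gives
\begin{equation}\label{eq:one}
\|w\|_\gamma=1 .
\end{equation}
The function $w$ is harmonic. In the outlet it contains only the terms $e^{i\xi\zeta}$ with $\xi<0$, since every other mode is absent from $w_N$ for large $N$. By analyticity and connectedness,
\[
\nabla w=(1,0,i)\,\partial_{y_1}w\quad\text{throughout }\Pi .
\]

Let $\varphi$ be smooth on the closed slab $0\le y_2\le b$, have quasimomentum $\eta$, and vanish for large $|z|$. Then $(\nabla v_N,\nabla\varphi)_Y=0$. Since $u_N$ is a weak solution, we get
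\[
(\nabla w_N,\nabla\varphi)_\varpi-(\nabla v_N,\nabla\varphi)_\Xi=\lambda(w_N+v_N,\varphi)_\gamma .
\]
Define the square integrable function $\Phi$ by $\Phi=\partial_{y_1}w$ on $\varpi$ and $\Phi=-g$ on $\Xi$. As $\nabla v_N=(1,0,i)\,\partial_{y_1}v_N$, the limit of the last identity is
\begin{equation}\label{eq:lim}
\int_Y\Phi\,(\partial_{y_1}+i\partial_z)\overline\varphi\,dx=\lambda(w+v,\varphi)_\gamma .
\end{equation}

\emph{Step 4: the submerged structures disappear.} By \eqref{eq:lim}, $(\partial_{y_1}+i\partial_z)\Phi=0$ in the whole region $z<0$ of the slab. Thus the Fourier coefficients of $\Phi$ in $y_1$ have the form $d_\xi(y_2)e^{-\xi z}$ for $z<0$. Comparison with $\partial_{y_1}w$ in the outlet shows that the $d_\xi$ are constants and vanish for $\xi>0$. Hence $\Phi=W'(\zeta)$ for $z<0$, where
\[
W=\sum_{\xi<0}(i\xi)^{-1}d_\xi\, e^{i\xi\zeta}
\]
has finite Dirichlet integral per period. The difference $w-W$ has zero gradient in $\Pi$ and vanishes in the outlet. So $w=W$ in $\Pi$.

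Let $f(y_1)$ be the sum of the traces of $W$ and $v$ on $z=0$, and let $\vartheta(y_1)=b^{-1}\int_0^b\mathbf 1_\Gamma\,dy_2$. Taking $\varphi$ independent of $y_2$ in \eqref{eq:lim} and integrating by parts on both sides of $z=0$, we obtain
\[
if'=\lambda\vartheta f
\]
in the sense of distributions. Therefore $f(y_1+1)=e^{-i\lambda|\gamma|/b}f(y_1)$. But also $f(y_1+1)=e^{i\eta}f(y_1)$, so \eqref{eq:eta} gives $f=0$. The functions $W$ and $v$ have no common frequency, and hence $W=0$. This contradicts \eqref{eq:one}. Thus $r=0$.
\end{proof}

\subsection{Channels and seas of finite depth}

Consider a domain of type (B) which contains a horizontal layer of open water $-D-H<z<-D$. This means that the horizontal sections in the layer are $\R^2$ if $\bL$ has rank two. If $\bL$ has rank one, they are $\R\times(0,b)$, and the whole domain lies in $0<y_2<b$. The parts above and below the layer are arbitrary, subject to \eqref{eq:comp}.

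We vary $H>0$ by translating the lower part vertically, and denote the resulting domains and operators by $\Pi^H$ and $\cG^H$. The union $\Pi^\infty$ of the upper part with an infinitely deep layer has type (O) or (C).

\begin{theorem}\label{th:depth}
For any $H_*>0$ and $\lambda_*>0$ there are only finitely many pairs $(H,\lambda)$ with $H\ge H_*$ and $\lambda\le\lambda_*$ such that $\lambda$ is an eigenvalue of $\cG^H$. Consequently, the spectrum of $\cG^H$ is purely absolutely continuous for all but countably many $H>0$.
\end{theorem}

\begin{proof}
Let $X$ be the set of pairs $(H,\lambda)$ such that $\lambda$ is an eigenvalue of $\cG^H(k)$ for all $k\notin\bL^*$. By Lemma \ref{lem:ac} this is the set to be studied. Stretching the layer to unit thickness makes $(1+\cG^H(k))^{-1}$ a family of compact self-adjoint operators which is real-analytic in $H$. In particular, $X$ is closed in $(0,\infty)\times[0,\infty)$.

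We claim that
\begin{equation}\label{eq:claim}
X\text{ contains no sequence }(H_j,\lambda_j)\text{ with }H_j\to\infty\text{ and }\lambda_j\to\lambda<\infty .
\end{equation}
Otherwise fix $k\notin\bL^*$ and take eigenfunctions $u_j$ with $\|u_j\|_\gamma=1$. Their Dirichlet integrals equal $\lambda_j$. A subsequence converges weakly in $H^1$ on bounded parts of the cell of $\Pi^\infty$. The limit $u$ has finite energy, and $\|u\|_\gamma=1$ by \eqref{eq:comp}. It satisfies \eqref{eq:model} for test functions vanishing at large depth, which are dense. So $\lambda$ is an eigenvalue of the model problem in $\Pi^\infty$ for every $k\notin\bL^*$, contrary to Theorem \ref{th:main}.

By \eqref{eq:claim}, it remains to prove that all points of $X$ are isolated. Suppose that distinct points $(H_j,\lambda_j)\in X$ tend to $(H_0,\lambda_0)$ with $H_0>0$. Fix $k^0\notin\bL^*$. By analytic perturbation theory \cite[Chapter VII]{Ka}, the eigenvalues of $\cG^H(k^0)$ near $(H_0,\lambda_0)$ lie on finitely many analytic branches. After passing to a subsequence, $\lambda_j=\Lambda(H_j)$ for one branch $\Lambda$, and $H_j\ne H_0$.

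Let $u$ be an analytic family of eigenfunctions on this branch with $\|u\|_\gamma=1$. Differentiating the stretched form gives
\[
\Lambda'(H)=\frac1H\int_{\rm layer}\big(|\nabla_yu|^2-|\partial_zu|^2\big)\,dx .
\]
Measure $z$ from the middle of the layer. Each horizontal mode of $u$ has a coefficient $c_+e^{tz}+c_-e^{-tz}$ with $t\ge\tau:=\operatorname{dist}(k^0,\bL^*)>0$. It contributes $4t^2\operatorname{Re}(c_+\overline{c_-})$ to $\Lambda'$ and $2t\sinh(tH)(|c_+|^2+|c_-|^2)$ to the Dirichlet integral over the layer. The whole Dirichlet integral equals $\Lambda$, and $t/\sinh(tH)$ decreases in $t$. Hence
\[
|\Lambda'(H)|\le\frac{\tau}{\sinh(\tau H)}\,\Lambda(H).
\]
The coefficient on the right is integrable over $(H_0,\infty)$. So the branch stays bounded as $H$ increases, and by perturbation theory it continues analytically to all $H>H_0$.

For any $k\notin\bL^*$, the analytic Fredholm family $(1+\cG^H(k))^{-1}-(1+\Lambda(H))^{-1}$ is not invertible at the points $H_j$, which accumulate at $H_0$. It is therefore nowhere invertible. Thus $(H,\Lambda(H))\in X$ for all $H>H_0$, which contradicts \eqref{eq:claim}.
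\end{proof}

\begin{corollary}
Let $\beta$ be a doubly periodic Lipschitz function. The water-wave problem in $\{\beta(y)-h<z<0\}$, with the whole plane $z=0$ as free surface, has purely absolutely continuous spectrum for all but countably many $h>\max\beta$. The same holds for a periodic Lipschitz bottom in a channel with parallel vertical walls.
\end{corollary}

\subsection{Recovery of plates from the band functions}

Let $\bL$ have rank two, and let $\Pi$ be the half-space $z<0$. The complement of $\Gamma$ in the plane is a periodic system of rigid flat plates, for instance an ice sheet with holes. The band functions do not change when $\Gamma$ is translated. They are even in $k$ by complex conjugation, so they also do not change when $\Gamma$ is replaced by $-\Gamma$.

\begin{theorem}\label{th:rigid}
Let $\Gamma,\Gamma'\subset\R^2$ be $\bL$-invariant measurable sets of positive area. Suppose that the two model problems in the half-space have the same eigenvalues, counted with multiplicity, for all $k$ in a set of positive measure. Then, up to a null set,
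\[
\Gamma'=y^0+\Gamma\quad\text{or}\quad\Gamma'=y^0-\Gamma\qquad\text{for some }y^0\in\R^2 .
\]
\end{theorem}

Let $\rho_n$, $n\in\bL^*$, be the Fourier coefficients of $\mathbf 1_\Gamma$. The matrix $A=(\rho_{n-m})$ of multiplication by $\mathbf 1_\Gamma$ is an orthogonal projection in $\ell^2(\bL^*)$. Its submatrix with rows in $\alpha$ and columns in $\beta$ is denoted by $A[\alpha,\beta]$. Primes refer to $\Gamma'$.

\begin{lemma}\label{lem:minors}
Under the assumptions of Theorem \ref{th:rigid}, $\det A[S,S]=\det A'[S,S]$ for every finite $S\subset\bL^*$.
\end{lemma}

\begin{proof}
Choose $\kappa$ satisfying \eqref{eq:kappa} such that the spectra agree at $(\eta,\kappa)$ for uncountably many $\eta$, and take $I=\R$. Let $T(P)=\operatorname{diag}(t_n(P))$. By \eqref{eq:deep}, the model problem is $Tu=\lambda Au$. Its eigenvalues are the reciprocals of the non-zero eigenvalues of $T^{-1}A$, with multiplicities.

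By \eqref{eq:tbound}, $T^{-1}$ is holomorphic on $\cR$ with values in the Schatten class $\mathfrak S_3$. So the regularized determinant $\det_3(1-\lambda T^{-1}A)$, see \cite[Chapter 9]{Si}, is holomorphic on $\cR\times\C$. It depends only on the non-zero eigenvalues. The identity theorem gives
\begin{equation}\label{eq:det}
\det\nolimits_3(1-\lambda T^{-1}A)=\det\nolimits_3(1-\lambda T^{-1}A')\quad\text{on }\cR\times\C .
\end{equation}

Now fix $P\in I$ and write $T=T(P)$. Let $E_S$ be the coordinate projection onto $S$. Composing the loops used for \eqref{eq:flip}, we reach a point of $\cR$ at which $T$ is replaced by $T_S=(1-2E_S)T$. For non-real $\lambda$ put $K_0=\lambda T^{-1}A$, $K_1=\lambda T_S^{-1}A$ and $M(\lambda)=(1-\lambda AT^{-1}A)^{-1}A$. The difference $K_1-K_0$ has finite rank, so
\[
\frac{\det_3(1-K_1)}{\det_3(1-K_0)}=R_S(\lambda)\,\exp\operatorname{tr}\Big(K_1-K_0+\tfrac12(K_1^2-K_0^2)\Big),
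\]
where
\[
R_S(\lambda)=\det\big((1-K_1)(1-K_0)^{-1}\big)=\det\big(1+2\lambda E_ST^{-1}M(\lambda)\big).
\]
By \eqref{eq:det}, $R_S(\lambda)=e^{c_1\lambda+c_2\lambda^2}R'_S(\lambda)$ for some constants $c_1,c_2$.

The operator $AT^{-1}A$ is self-adjoint, so $\|M(\lambda)\|\le|\lambda|/|\operatorname{Im}\lambda|$. Hence $R_S$ grows at most polynomially on every non-real ray. The same is true of $1/R_S$, as one sees by exchanging $T$ and $T_S$, and of $(R'_S)^{\pm1}$. It follows that $c_1=c_2=0$, so $R_S=R_S'$. Finally,
\[
R_S(\lambda)=\sum_{F\subset S}(2\lambda)^{|F|}\Big(\prod_{n\in F}t_n^{-1}\Big)\det M(\lambda)[F,F].
\]
Induction on $|S|$ shows that $M(\lambda)$ and $M'(\lambda)$ have the same principal minors. Letting $\lambda\to0$ completes the proof.
\end{proof}

Call distinct $n,m\in\bL^*$ \emph{adjacent} if $\rho_{n-m}\ne0$. The component of $0$ in this graph is the subgroup $\bM$ generated by $\{n:\rho_n\ne0\}$. A \emph{cut} of a set $F\subset\bM$ is a partition $F=\alpha\cup\beta$ with $|\alpha|,|\beta|\ge2$ and $\operatorname{rank}A[\alpha,\beta]\le1$. This notion is symmetric in $\alpha$ and $\beta$, because $A$ is Hermitian.

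\begin{lemma}\label{lem:cut}
Suppose that $\R^2\setminus\Gamma$ has positive area. Then every finite connected set $F_0\subset\bM$ with $|F_0|\ge4$ is contained in a finite connected set without cuts.
\end{lemma}

\begin{proof}
The function $\mathbf 1_\Gamma$ is not constant, so $\bM$ is isomorphic to $\Z$ or $\Z^2$. We show first that $\bM$ has no cut. Suppose that $(\alpha,\beta)$ is one. The bounded matrix $A[\alpha,\beta]$ has rank at most one, so its entries are square summable. If $\rho_l\ne0$, the cut therefore separates only finitely many pairs $n,\,n+l$. This property passes to sums, so it holds for all $l\in\bM$. Consequently one of the parts, say $\alpha$, is finite if $\bM\cong\Z^2$, and is contained in a half-line if $\bM\cong\Z$.

Any two columns of $A[\beta,\alpha]$ are linearly dependent. Hence there is a trigonometric polynomial $f\ne0$ such that all frequencies of $f\mathbf 1_\Gamma$ lie in $\alpha$. Then $f\mathbf 1_\Gamma$ is either a trigonometric polynomial or, up to an exponential factor, a Hardy function of one variable. It vanishes on a set of positive measure, so it vanishes almost everywhere; in the second case this is the theorem of F.\ and M.\ Riesz. This is impossible, as $\Gamma$ has positive area.

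Call a cut \emph{essential} if each part contains at least two points of $F_0$. Exhaust $\bM$ by finite connected sets containing $F_0$. If all of them had essential cuts, a diagonal argument would produce a cut of $\bM$. So there is a finite connected $F\supset F_0$ without essential cuts. Choose one of least cardinality.

Suppose that $F$ has a cut $(\alpha,\beta)$, labelled so that $|\beta\cap F_0|\le1$. Choose $m\in\beta$ adjacent to $\alpha$. If $\beta$ meets $F_0$, we take $m\in\beta\cap F_0$, which is possible because $F_0$ is connected. Every column of $A[\alpha,\beta]$ is a multiple of the column $m$. Hence $\alpha\cup\{m\}$ is connected, and it contains $F_0$. For the same reason, an essential cut $(\alpha_1,\alpha_2\cup\{m\})$ of this set would give an essential cut $(\alpha_1,\alpha_2\cup\beta)$ of $F$. So $\alpha\cup\{m\}$ has no essential cut, which contradicts the minimality of $F$.
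\end{proof}

We use the following theorem of Loewy \cite{Lo}. \emph{Let $B$ and $B'$ be square matrices of order at least four with equal corresponding principal minors of all orders. Suppose that $B$ is irreducible and that, for every partition of the indices into sets $\alpha,\beta$ with $|\alpha|,|\beta|\ge2$, at least one of $B[\alpha,\beta]$ and $B[\beta,\alpha]$ has rank two or more. Then $B'$ is diagonally similar to $B$ or to its transpose.}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
The minors of orders one and two give $\rho_0=\rho_0'$ and $|\rho_n|=|\rho'_n|$. If $\rho_0=1$, both sets have full measure. Otherwise Lemma \ref{lem:cut} provides an increasing sequence of finite connected sets $F\ni0$ without cuts, with $|F|\ge4$, which exhausts $\bM$. By Lemma \ref{lem:minors}, Loewy's theorem applies to $A[F,F]$ and $A'[F,F]$.

One of its two alternatives occurs infinitely often. Replacing $\Gamma$ by $-\Gamma$ transposes $A$, so we may assume that it is the first. On these sets $F$ we then have
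\[
\rho'_{n-m}=\delta_n\,\rho_{n-m}\,\delta_m^{-1},\qquad \delta_0=1 .
\]
By connectedness the numbers $\delta_n$ are unique, so they define a function on all of $\bM$. If $\rho_l\ne0$, the quotient $\delta_{m+l}/\delta_m=\rho_l'/\rho_l$ has modulus one and does not depend on $m$. Such $l$ generate $\bM$, so $\delta$ is a unitary character of $\bM$. It extends to a character $e^{-in\cdot y^0}$ of $\bL^*$. Thus $\rho'_n=e^{-in\cdot y^0}\rho_n$ for all $n$, which means that $\Gamma'=y^0+\Gamma$.
\end{proof}

\begin{remark}\label{rem:open}
The unbounded outlet is essential for our argument. In a cell of type (B) the exponents $|k+n|$ enter only through even functions, and the branch points disappear. We do not decide whether the exceptional set in Theorem \ref{th:depth} can be non-empty. Nor do our theorems cover bounded cells without a layer of open water, such as the closed containers of \cite{BRT}. They do apply as soon as these containers are opened to a deep channel or to the sea off a shore, however small the openings are.
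\end{remark}

\end{document}
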